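\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{GPthm}{Gieseker-Petri Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Gieseker-Petri for trivalent skeletons]{Relations among edge lengths and the Gieseker-Petri Theorem for all trivalent skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the tropical Gieseker-Petri criterion of Jensen and Payne from the chain of loops to every trivalent graph. A curve of genus $g$ whose skeleton is trivalent of genus $g$ is Gieseker-Petri general if the edge lengths, together with $\val(p)$ in mixed characteristic, satisfy no linear relation with integer coefficients bounded by $g^{Cg}$. We also prove that this bound is optimal, apart from the value of the absolute constant $C$.
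\end{abstract}

\maketitle

\section{Introduction}

The infinitesimal structure of the schemes of linear series on a smooth projective curve $X$ is governed by the multiplication maps
\[
\mu_L : H^0(L) \otimes H^0(K_X - L) \to H^0(K_X).
\]
We call $X$ \emph{Gieseker-Petri general} if $\mu_L$ is injective for every line bundle $L$, over the algebraic closure of the ground field, and \emph{Gieseker-Petri special} otherwise. On a Gieseker-Petri general curve of genus $g$, each nonempty scheme $\mathcal{G}^r_d(X)$ with $g-d+r \geq 0$ is smooth of dimension $g-(r+1)(g-d+r)$ \cite[\S IV.4]{ACGH}.

\begin{GPthm}\cite{Gie, JP}
Over any algebraically closed field, the Gieseker-Petri general curves form a dense open subset of $\mathcal{M}_g$.
\end{GPthm}

Over a nonarchimedean field, one can try to recognize such curves from their skeletons. Jensen and Payne \cite[Theorem 1.1]{JP} did this for one trivalent graph in each genus, the chain of $g$ loops with bridges. They showed that a curve with this skeleton is Gieseker-Petri general, provided that no loop has edge lengths in ratio $a:b$ for positive integers with $a+b \leq 2g-2$. Here we give a criterion of the same kind for all trivalent graphs, that is, for all maximal cones in the moduli space of tropical curves.

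Let $K$ be a complete nonarchimedean field. We say that a metric graph is \emph{$N$-generic} if its edge lengths, together with $\val(p)$ when $K$ has mixed characteristic $(0,p)$, satisfy no nontrivial linear relation with integer coefficients of absolute value at most $N$. The genus of a graph means its first Betti number.

\begin{theorem}\label{Thm:Main}
There is an absolute, effectively computable constant $C$ with the following property. Let $X$ be a smooth projective curve of genus $g \geq 2$ over $K$ whose minimal skeleton is a $g^{Cg}$-generic trivalent graph of genus $g$. Then $X$ is Gieseker-Petri general. In equal characteristic, it suffices that the skeleton be $(20g)^{1280g}$-generic.
\end{theorem}

The hypothesis removes a finite list of rational hyperplanes from each maximal cone. For example, if $\val(p) = 1$, the lengths $(N+1)^i$ for $1 \leq i \leq 3g-3$ are $N$-generic on any trivalent graph, so the criterion can be used over $\QQ_p$.

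The chain of loops suggests that a bound linear in $g$ should be enough. In fact, not even an exponential bound is enough.

\begin{theorem}\label{Thm:Sharp}
There is an absolute constant $c>0$ with the following property. Let $K$ be algebraically closed, with value group $\RR$. For infinitely many $g$, and for all sufficiently large $g$ if the residue characteristic is zero, there is a Gieseker-Petri special curve of genus $g$ over $K$ whose minimal skeleton is a $g^{cg}$-generic planar trivalent graph of genus $g$.
\end{theorem}

\noindent Thus the least $N$ for which $N$-genericity of a trivalent skeleton always implies Gieseker-Petri generality is $g^{\Theta(g)}$. Neither trivalence nor the presence of $\val(p)$ can be dropped from Theorem~\ref{Thm:Main}; see Remarks~\ref{Rmk:Banana} and~\ref{Rmk:Two}.

\begin{remark}
The qualitative fact behind Theorem~\ref{Thm:Main} is known. A proper subvariety of $\mathcal{M}_g$ has tropicalization of dimension less than $3g-3$ under the map of \cite{ACP}, so a sufficiently general trivalent metric graph has only general lifts. Jensen uses this argument for the Heawood graph in \cite{Jen}. It does not decide whether a given graph with integer edge lengths is sufficiently general. What is new here is the bound and its optimality.

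The tropical criteria for Brill-Noether generality in \cite{CDPR, Pfl, PS} concern chains of loops and theta graphs, and they work by showing that the graph itself is Brill-Noether general. That method cannot reach all trivalent graphs, since some of them are Brill-Noether special for every metric \cite{Jen}.
\end{remark}

\begin{remark}
Our proof uses the Gieseker-Petri Theorem and does not reprove it. On the chain of loops itself, the hypothesis of \cite{JP} is much weaker than ours. Theorem~\ref{Thm:Sharp} shows that this loss is unavoidable in a bound valid for all trivalent graphs. We do not determine the best constant in the exponent.
\end{remark}

To prove Theorem~\ref{Thm:Main}, we choose a plane model $F(x,y)=0$ for which the edge lengths are the valuations of critical values of $F$. If the curve is special, these critical values satisfy an algebraic relation. Its degree and height are $g^{O(g)}$, because the Severi variety has dimension $O(g)$ and has degree and height $g^{O(g)}$.

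To prove Theorem~\ref{Thm:Sharp}, we encode a system of linear equations with coefficients $0$ and $1$ in the shapes of a collection of equivalent divisors on a graph, and then lift these divisors to a curve. That such systems in $n$ unknowns can force integers of size $n^{cn}$ is familiar from the work of H\aa stad and of Alon and V\~u \cite{Has, AV}. Our task is to realize one of them on a graph of genus $O(n)$. Lifting several representatives of a divisor class at once is an idea from \cite{CJP}, and the transversality we use is a form of non-superabundance, as in \cite{CFPU}.

\section{Background}

The hypothesis and conclusion of Theorem~\ref{Thm:Main} are unaffected by extending $K$, so we take $K$ to be algebraically closed, with valuation ring $R$ and residue field $\kappa$. We follow \cite[\S 2]{JP} for skeletons and divisors on graphs. In particular, the order of a piecewise linear function at a point is the sum of its incoming slopes.

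\subsection{Degrees and heights}

The degree of a constructible set $Y \subset \Aff^n$ is the sum of the degrees of the components of its closure. We use the following forms of B\'ezout's inequality \cite{Hei, HS}.
\begin{enumerate}
\item[(D1)] If $Y$ is closed and $Y' \subset Y$ is cut out by any number of polynomials of degree at most $D$, then $\deg Y' \leq D^{\dim Y} \deg Y$.
\item[(D2)] The degree does not increase on passing to an open subset, or to the image under a coordinate projection.
\item[(D3)] If $Y$ is defined over the prime field and is not dense, then some nonzero polynomial over the prime field, of degree at most $\deg Y$, vanishes on $Y$.
\end{enumerate}

Over $\overline{\QQ}$, let $h(Y)$ be the sum of the Faltings heights of the components of the projective closure, for the Fubini-Study metric. These heights are nonnegative. We use the following estimates, in which $n \geq 2$ and all implied constants are absolute and effective. The first three come from \cite[\S\S 1.2, 2.2]{KPS}, and the last is Zhang's inequality \cite[Theorem 5.2]{Zha}.
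\begin{enumerate}
\item[(H1)] If the polynomials in (D1) have integer coefficients bounded by $e^\eta$, then $h(Y') \leq D^{\dim Y}\big(h(Y) + n^{O(1)}(\eta+1)\deg Y\big)$.
\item[(H2)] A coordinate projection increases the height by at most $n^{O(1)} \deg Y$.
\item[(H3)] The polynomial in (D3) can be chosen with integer coefficients bounded by $\exp(h(Y) + n^{O(1)}\deg Y)$.
\item[(H4)] If $Y$ is irreducible and has a Zariski dense set of points of Weil height at most $\eta$, then $h(Y) \leq n^{O(1)}(\eta+1) \deg Y$.
\end{enumerate}
For (D3) and (H3), one projects each component over the prime field onto a hypersurface and multiplies the equations of these hypersurfaces.

\subsection{Mumford curves}\label{Sec:Mumford}

This subsection is needed only for Theorem~\ref{Thm:Sharp}. Let $\Gamma$ be a trivalent graph with oriented edges. We regard a homology class as a flow $\gamma = (\gamma(e))_e$, and a $1$-chain as a step function on the oriented edges.

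Assign a projective line to each vertex, and the points $0,1,\infty$ to its three half-edges. For each half-edge, choose a coordinate that vanishes at its own point and takes the values $1$ and $\infty$ at the other two. Write $z_e$ and $z_e'$ for the coordinates at the tail and head of $e$. Given $q_e \in K^*$ of positive valuation, the identifications $z_ez'_e = q_e$ define a Schottky group $G \cong \pi_1(\Gamma)$ and a Mumford curve $X = \Omega/G$. Its skeleton is $\Gamma$, with edge lengths $\val(q_e)$. If $0 < \val(t) < \val(q_e)$, the point $z_e = t$ specializes to the point of $e$ at distance $\val(t)$ from the tail. We recall two facts from \cite{MD, GvdP}.

\begin{enumerate}
\item[(M1)] Let $Z$ be a divisor of degree zero on $\Omega$, and let $f_Z$ be a rational function on $\PP^1$ with this divisor. For $\gamma \in G$ and a general $w \in \Omega$, put
\[
u_\gamma(Z) = \prod_{\sigma \in G} f_Z(\sigma w)/f_Z(\sigma\gamma w).
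\]
If $u_\gamma(Z) = 1$ for all $\gamma$ in a generating set, then the image of $Z$ in $X$ is principal. Moreover, the specialization of $Z$ bounds a unique $1$-chain in the universal cover of $\Gamma$. Up to a universal sign, $\val u_\gamma(Z)$ is the integral along $\gamma$ of the image of this chain in $\Gamma$.
\item[(M2)] Residues along the edges identify the sections of the dualizing sheaf of the stable model with $H_1(\Gamma,R)$. On the annulus of $e$, the differential corresponding to $\eta$ has the form
\[
\omega_\eta = \Big(\eta(e) + \sum_{n \geq 1} \big(A_n z_e^n + B_n (q_e/z_e)^n\big)\Big)\frac{dz_e}{z_e}, \qquad A_n, B_n \in R.
\]
For $\gamma \in G$ we have $\omega_\gamma = \pm\, d\log u_\gamma$.
\end{enumerate}
The products converge uniformly when the valuations of the $q_e$, and of the coordinates $t$ of the points of $Z$, range over a compact subset of the allowed region. Hence $u_\gamma$ and $\omega_\gamma$ depend analytically on these parameters.

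\section{Plane models}

Every curve of genus $2$ is Gieseker-Petri general. In this section and the next, we therefore assume $g \geq 3$, and we put $d = 20(g-1)$.

\subsection{The Severi variety}

Let $V^\circ$ be the set of polynomials $F(x,y)$ of degree $d$ that define an irreducible nodal curve of geometric genus $g$ in $\PP^2$. Let $V$ be its closure in the affine space of coefficients.

\begin{lemma}\label{Lem:Degree}
In every characteristic, $V$ is irreducible of dimension $3d+g$, the map $V^\circ \to \mathcal{M}_g$ is dominant, and $\deg V \leq d^{16d}$.
\end{lemma}

\begin{proof}
Since $d > 2g-2$, the data of a smooth curve, a line bundle of degree $d$, and three sections up to a common scalar form an irreducible family of dimension
\[
(3g-3) + g + 3(d-g+1) - 1 = 3d+g-1.
\]
On any curve, general sections give a birational map onto a nodal plane curve. This proves the first two claims. These data lift from characteristic $p$ to characteristic zero, so $V$ in characteristic $p$ is a component of the specialization of $V$ in characteristic zero. It is therefore enough to bound the degree in characteristic zero.

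There we use the formula of Brugall\'e and Mikhalkin, as stated in \cite[Theorem 1.6]{FM}:
\[
\deg V = \sum_{\mathcal D} \nu(\mathcal D) \prod_{e} w(e)^2.
\]
The sum is over labeled floor diagrams. These are connected graphs on $\{1, \ldots, d\}$ with $d+g-1$ edges, directed from smaller to larger vertices, with positive integer weights $w(e)$ and divergence at most $1$ at each vertex. The factor $\nu(\mathcal D)$ counts certain orderings of a set of size $3d+g-1$. The divergence condition gives $w(e) \leq d$. So there are at most $(d^3)^{2d}$ diagrams, each product is at most $d^{4d}$, and $\nu(\mathcal D) \leq (4d)! \leq d^{6d}$.
\end{proof}

The next lemma is used only in mixed characteristic.

\begin{lemma}\label{Lem:Height}
Over $\QQ$, we have $h(V) \leq d^{O(d)}$.
\end{lemma}

\begin{proof}
Put $\delta = \deg V$ and $k = \dim V$. The curve $\prod_{i=1}^d (x+iy+i^2) = 0$ is a nodal union of lines, with nodes at the integer points $(ij,-i-j)$. Discard $d+g-1$ nodes that connect the lines, and assign a variable point $P_\nu$ to each remaining node. The nodes impose independent conditions on polynomials of degree at most $d$. Hence the $O(d^2)$ equations
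\[
F(P_\nu) = F_x(P_\nu) = F_y(P_\nu) = 0
\]
have Jacobian of full rank at this integer solution. As in Severi's classical argument, they define a smooth branch of $V$.

Let $\Delta$ be a nonzero maximal minor of the Jacobian. Center the variables at the solution, and rescale the $k$ free variables by $\Delta^2$ and the dependent variables by $\Delta$. The equations become $v = \Phi(u,v)$. Here $\Phi$ has degree at most $d+1$, has integer coefficients bounded by $\exp(d^{O(1)})$, and has neither constant terms nor terms linear in $v$ alone. Iteration converges both formally and on a polydisc of radius $\exp(-d^{O(1)})$. By Cauchy's estimates, the coefficients of $F$ along the branch are integer power series in $u$ whose coefficients in degree $t$ are bounded by $\exp(d^{O(1)}(t+1))$.

Let $w$ be a set of $k$ coordinates that are algebraically independent on $V$, and let $z$ be any other coordinate. Then $w$ and $z$ satisfy a relation of degree at most $\delta$. Put $\delta' = 2(k+1)\delta$. Among polynomials in $(w,z)$ of degree at most $\delta'$, the multiples of this relation account for a fraction at least $(1-\delta/\delta')^{k+1} \geq \frac12$ of the dimension. By B\'ezout's theorem, such a polynomial vanishes on $V$ if and only if it vanishes to order greater than $\delta\delta'$ on our branch. This is a system of linear equations with integer coefficients bounded by $\exp(d^{O(1)}\delta^2)$, whose rank is at most half the number of unknowns. Siegel's lemma gives a nonzero relation between $w$ and $z$ with integer coefficients bounded by $\exp(d^{O(1)}\delta^2)$.

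Do this for each $z$. Consider the points of $V$ where the coordinates $w$ are roots of unity and the leading coefficients in $z$ of these relations are nonzero. They are Zariski dense and have Weil height at most $d^{O(1)}\delta^2$. Now apply (H4) and Lemma~\ref{Lem:Degree}.
\end{proof}

\subsection{Edge lengths and critical values}

Let $V' \subset V^\circ$ be the open set where the top form $F_d$ of $F$ is coprime to $\partial F_d/\partial y$. For $F \in V'$, the line at infinity meets the curve transversally at smooth points.

\begin{proposition}\label{Prop:Model}
Let $X$ be a curve of genus $g$ whose skeleton is trivalent of genus $g$, with edge lengths $\ell_e$. After extending $K$, the curve $X$ has a plane model $F \in V'$ with coefficients in $R$ such that
\begin{enumerate}
\item for each edge $e$ there is a nondegenerate critical point $P_e \in K^2$ of $F$ with $\val F(P_e) = \ell_e$, and
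\item some $3d-2g+3$ coefficients of $F$ have residues that are algebraically independent over the prime field of $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $K$ so that $\kappa$ has infinite transcendence degree. Let $\cX$ be the stable model. Its special fiber $X_0$ is glued from $2g-2$ three-pointed lines, so it is defined over the prime field.

Let $A_0$ be a line bundle of degree $10$ on each component. The dualizing sheaf has degree $1$ on each component, so a line bundle of degree at least $2$ on each component has no $H^1$. Every point of $X_0$ lies in an effective Cartier divisor of degree at most $2$, and its first-order neighborhood lies in one of degree at most $4$. Hence the sections of $A_0$ take arbitrary values at any three points, and arbitrary $1$-jets at any two points.

The usual dimension count now shows that three general sections map $X_0$ birationally onto a nodal plane curve, and that the map is a closed immersion over the image of each node of $X_0$. Indeed, base points, ramification at a smooth point, tangential double points, and triple points impose $3$, $2$, $3$, and $4$ conditions, and the points involved move in $1$, $1$, $2$, and $3$ parameters. Ramification at a node imposes one condition. Identifying a node with a moving point imposes two.

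The image determines $A_0$ and the sections up to a common scalar and finitely many choices. The equations of these images therefore form an irreducible family of dimension $g + 3(d-g+1) = 3d-2g+3$. Choose a member $F_0$ that is generic over the prime field. The family is invariant under $\mathrm{GL}_3$, so the top form of $F_0$ is coprime to its $y$-derivative.

Represent $A_0$ by a divisor on the smooth locus and lift it to $\cX$. The sections lift because $H^1(A_0)=0$, giving a finite map $\cX \to \PP^2_R$. Let $F$ be a primitive equation of the image of $X$. It has degree at most $d$, and its reduction vanishes on the image of $X_0$. After scaling, $F$ therefore reduces to $F_0$. It follows that $X$ maps birationally to its image, that $F \in V'$, and that (2) holds.

Near the image of the node corresponding to $e$, the map identifies $\cX$ with $\{F=0\}$, by Nakayama's lemma and flatness. The Hessian determinant at a node is nonzero, even in characteristic $2$. By Hensel's lemma the node lifts to a nondegenerate critical point $P_e$, and $F = F(P_e) + uv$ in suitable formal coordinates over $R$. The formal fiber is thus the annulus $uv = -F(P_e)$, which proves (1).
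\end{proof}

\subsection{Equations for the kernel of the multiplication map}\label{Sec:Equations}

Let $F \in V'$, let $X$ be the normalization of its curve, and let $A$ be the pullback of $\mathcal{O}(1)$. A polynomial is \emph{adjoint} if it vanishes at the nodes, or equivalently if it lies in $(F,F_x,F_y)$. For $i = 1,2$, the adjoint polynomials of degree at most $d-3+i$ are identified with $H^0(K_X+iA)$.

\begin{lemma}\label{Lem:Adjoint}
An adjoint polynomial $G$ of degree less than $d$ can be written as $B_0F + B_1F_x + B_2F_y$ with $\deg B_i \leq 2d$.
\end{lemma}

\begin{proof}
The top forms of $F$ and $F_y$ are coprime, so they generate all binary forms of degree at least $2d-2$. Reducing modulo $(F,F_y)$, we may assume $\deg B_1 \leq 2d-3$. Then $G - B_1F_x$ has degree at most $3d-4$. Coprimality also lets us remove any cancellation of top forms in $B_0F + B_2F_y$ by subtracting a multiple of the trivial syzygy. This gives $\deg B_0, \deg B_2 \leq 2d-3$.
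\end{proof}

\begin{lemma}\label{Lem:Petri}
The curve $X$ is Gieseker-Petri special if and only if there are disjoint sets $E$ and $E'$ of smooth affine points of $\{F=0\}$, with $|E|+|E'| = 2d+2g-2$, such that
\begin{enumerate}
\item[(a)] some nonzero adjoint polynomial of degree at most $d-1$ vanishes on $E \cup E'$, and
\item[(b)] some nonzero $\tau(x,y,x',y')$, adjoint of degree at most $d-2$ in each pair of variables, vanishes for $(x,y) \in E$ and for $(x',y') \in E'$, and has $\tau(x,y,x,y)$ divisible by $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) says that $E+E' \sim K_X+2A$. If it holds and $L = K_X+A-E$, then $K_X - L \sim K_X+A-E'$, and (b) says that $\tau$ is a nonzero element of $\ker \mu_L$. Conversely, if $\ker\mu_L \neq 0$, then $0 \leq \deg L \leq 2g-2$. So $K_X+A-L$ and $A+L$ are very ample, and we take $E$ and $E'$ to be general members of their linear systems.
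\end{proof}

By Lemma~\ref{Lem:Adjoint}, each of (a) and (b) says that a linear system $M_1u + M_2v = 0$ has a solution with $u \neq 0$. Here $u$ lists the coefficients of the polynomial sought, and $v$ lists those of the multipliers $B_i$ and of the quotient by $F$. If $u$ has $n_1$ entries, the condition is
\begin{equation}\label{Eq:Rank}
\rank (M_1 \mid M_2) < n_1 + \rank M_2.
\end{equation}
There are at most $7d^4 \leq d^5$ unknowns. Each matrix entry is an integer of absolute value at most $d$ times a monomial of degree at most $d$, in the coefficients of $F$ and the coordinates of the points. So all minors have degree at most $d^6$ and coefficients bounded by $\exp(d^{O(1)})$.

\section{Proof of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose $X$ is Gieseker-Petri special. We will find a small relation. Choose $F$ and the points $P_e$ as in Proposition~\ref{Prop:Model}, let $w$ denote the coefficients in part (2), and put $c_e = F(P_e)$. Choose $E$ and $E'$ as in Lemma~\ref{Lem:Petri}. Record the sizes of $E$ and $E'$ and, for each of the two linear systems, the rank $\rho$ of $M_2$.

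Let $Z$ be the set of all tuples $\big(F,E,E',(P_e,c_e)_e\big)$, with $E$ and $E'$ ordered and of the recorded sizes, such that
\begin{itemize}
\item $F \in V'$, and the points of $E$ and $E'$ are distinct smooth points of $\{F=0\}$;
\item each $P_e$ is a nondegenerate critical point of $F$, and $c_e = F(P_e)$;
\item both systems satisfy $\rank M_2 \geq \rho$ and $\rank(M_1 \mid M_2) < n_1 + \rho$.
\end{itemize}
Then $Z$ is defined over the prime field and contains our tuple. It lies in the product of $V$ with an affine space, and this product has dimension
\[
(3d+g) + 2(2d+2g-2) + 3(3g-3) \leq 8d.
\]
In this product, $Z$ is an open subset of a closed set cut out by equations of degree at most $d^6$. By (D1), (D2), and Lemma~\ref{Lem:Degree},
\[
\deg Z \leq d^{48d} \cdot d^{16d} = d^{64d}.
\]

Let $\pi : Z \to \Aff^{3d+g}$ be the projection to the $3g-3$ coordinates $c_e$ and the $3d-2g+3$ coordinates $w$. By \eqref{Eq:Rank} and Lemma~\ref{Lem:Petri}, every $F$ occurring in $Z$ defines a special curve. By the Gieseker-Petri Theorem and Lemma~\ref{Lem:Degree}, these $F$ form a set of dimension less than $3d+g$. Each has only finitely many nondegenerate critical points, so $\pi(Z)$ is not dense. Hence there is a nonzero polynomial
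\[
P = \sum_{\mathbf m} P_{\mathbf m}(w)\, c^{\mathbf m}
\]
over the prime field, of degree at most $d^{64d}$, that vanishes on $\pi(Z)$. In characteristic zero, Lemma~\ref{Lem:Height} and (H1)--(H3) let us choose $P$ with integer coefficients bounded by $\exp(d^{O(d)})$.

Evaluate $P$ at our tuple. The residues of $w$ are algebraically independent, so for $P_{\mathbf m} \neq 0$ the valuation of $P_{\mathbf m}(w)$ is the least valuation of a coefficient of $P_{\mathbf m}$. In equal characteristic this is zero. In mixed characteristic it is $b\val(p)$ for an integer $0 \leq b \leq d^{O(d)}$. The nonzero terms sum to zero, so two of them, indexed by $\mathbf m \neq \mathbf m'$, have the same valuation. Since $\val(c_e) = \ell_e$, we get
\[
\sum_e (m_e - m'_e)\,\ell_e = \val P_{\mathbf m'}(w) - \val P_{\mathbf m}(w).
\]
The coefficients on the left are not all zero, and are bounded by $d^{64d} \leq (20g)^{1280g}$. The right side is zero in equal characteristic. In mixed characteristic, it is $\val(p)$ times an integer bounded by $g^{O(g)}$.
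\end{proof}

\begin{remark}\label{Rmk:Banana}
Trivalence cannot be dropped. Suppose the residue characteristic is not $2$ and $a_0, \ldots, a_g \in R$ have distinct residues. The skeleton of the hyperelliptic curve $y^2 = \prod_i ((x-a_i)^2-q_i)$ has two vertices joined by $g+1$ edges, of arbitrary lengths $\val(q_i) > 0$.
\end{remark}

\begin{remark}\label{Rmk:Two}
Nor can $\val(p)$ be dropped, as one sees using Whittaker groups \cite[Chapter IX]{GvdP}. In mixed characteristic $(0,2)$, an involution of the Berkovich line fixes exactly the tube of radius $\val(2)$ about its axis. Choose involutions $\sigma_0, \ldots, \sigma_3$ with disjoint tubes $T_0, \ldots, T_3$, such that $T_1$, $T_2$, and $T_3$ project to distinct points on the axis of $\sigma_0$. The elements $\sigma_0\sigma_i$ generate a Schottky group, and $\sigma_0$ induces a hyperelliptic involution on the resulting curve of genus $3$. The skeleton is a tripod, spanned by the points of $T_0$ nearest to the other tubes, with loops of length $2\operatorname{dist}(T_0,T_i)$ at its ends. One leg has length $\val(2)$. The other five lengths vary in an open set, so all six can be linearly independent over $\QQ$.
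\end{remark}

\section{Shapes of divisors and lifting}

From now on $K$ has value group $\RR$, and $d$ again denotes the degree of a divisor.

Let $\Gamma$ be a trivalent metric graph of genus $g$. A \emph{configuration} is a collection of equivalent effective divisors $D_j = D_0 + \ddiv(\psi_j)$ of degree $d$, for $0 \leq j \leq r$, supported in the open edges. We take $\psi_0 = 0$. Let $H_j \subset H_1(\Gamma,\QQ)$ be the space of flows that vanish on every edge meeting $D_j$. A \emph{dependence} is a tuple of flows $\gamma_j \in H_j$ with $\sum_j \gamma_j = 0$. It determines a vector $a$, indexed by the edges, with
\[
a_e = \sum_j \gamma_j(e)\, \psi_j'(x) \qquad \text{for general } x \in e.
\]
This does not depend on $x$, because the functions $\psi_j$ with $\gamma_j(e) \neq 0$ all have the same bends along $e$, and $\sum_j\gamma_j(e) = 0$.

\begin{definition}\label{Def:Tight}
A configuration with $r \geq 1$ is \emph{tight} if
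\begin{enumerate}
\item each $H_j$ has dimension $s = g-d+r$, and $(r+1)s = g+1$;
\item the dependences form a line, spanned by $(\gamma_j)$, and its vector $a$ is nonzero;
\item on some edge $e_0$ that meets no $D_j$, the $\psi_j$ have distinct slopes, and $\gamma_j(e_0) \neq 0$ for the indices $j = j_-, j_+$ of least and greatest slope.
\end{enumerate}
\end{definition}

Given a tight configuration, let $\Gamma_k$ be the graph obtained by attaching $k$ new edges, called \emph{handles}, across $k$ disjoint segments in the interior of $e_0$. Extend $a$ to $\Gamma_k$, with the value $a_{e_0}$ on each piece of $e_0$ and the value $0$ on each handle.

\begin{proposition}\label{Prop:Lift}
Suppose that $k=0$ or that $\kappa$ has characteristic zero. Then, for all edge lengths in a nonempty open subset of the hyperplane $a^\perp$, the graph $\Gamma_k$ is the skeleton of a Gieseker-Petri special curve of genus $g+k$.
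\end{proposition}

We will solve the relevant equations with the following lemma.

\begin{lemma}\label{Lem:Solve}
Let $\Phi_1, \ldots, \Phi_n$ be analytic functions bounded by $1$ on a product of unit circles. Suppose their reductions are nonzero constants times monomials with linearly independent exponents. Then the equations $\Phi_i = 1$ have a common solution.
\end{lemma}

\begin{proof}
Fix all but $n$ of the coordinates, keeping the exponents independent. The reduction of $(\Phi_1, \ldots, \Phi_n)$ is then a translate of an isogeny of tori. The corresponding map of affinoid algebras is therefore injective, and it is finite by \cite[6.3.5, Theorem 1]{BGR}. Hence the map on points is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Lift}]
\emph{Step 1: the handles.} Make the handles long. On a handle from $x$ to $x'$, oriented in the direction of $e_0$, add to each $D_j$ the point at distance $y+\psi_j(x')-\psi_j(x)$ from $x$. Here $y$ is independent of $j$ and is chosen so that all these points lie in the open handle. Each $\psi_j$ extends across the handle, with slope zero near its ends, so that $D_j = D_0+\ddiv(\psi_j)$ still holds. The spaces $H_j$ and the dependences are unchanged, and the resulting vector is the extension of $a$. On each handle the points are distinct, with that of $D_{j_-}$ first and that of $D_{j_+}$ last.

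\emph{Step 2: varying the lengths.} Treat the points of all the $D_j$, counted with multiplicity, as separate labeled points. Let $y_P$ be the distance of $P$ from the tail of its edge $e_P$, and let $n_{j,e}$ be the slope of $\psi_j$ near the head of $e$. The integral of $\psi_j'$ along a flow $\eta$ is
\[
\Pi_{j,\eta}(\ell,y) = \sum_e \eta(e)\,n_{j,e}\,\ell_e + \sum_{P \in D_j} \eta(e_P)\,y_P - \sum_{P \in D_0}\eta(e_P)\,y_P.
\]
Regard these as linear forms in $(\ell,y)$. They vanish at the given configuration, and every nearby common zero is a configuration with the same $n_{j,e}$.

Given flows $\eta_1, \ldots, \eta_r$, put $\eta_0 = -\sum_{j \geq 1} \eta_j$. For $0 \leq j \leq r$ and $P \in D_j$, the coefficient of $y_P$ in $\sum_{i \geq 1} \Pi_{i,\eta_i}$ is $\eta_j(e_P)$. So this form is independent of $y$ exactly when $(\eta_j) = \lambda(\gamma_j)$ for some $\lambda$, and it then equals $\lambda\, a \cdot \ell$. Since $a \neq 0$, the forms $\Pi_{j,\eta}$, for $1 \leq j \leq r$ and $\eta$ in a basis, are linearly independent. Moreover, their common kernel projects onto $a^\perp$.

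Thus every $\ell' \in a^\perp$ near $\ell$ extends to a configuration $(\ell',y')$. Sliding all the points on one handle by the same amount changes no $\Pi_{j,\eta}$. So we may assume that, on each handle, the first and last points are at equal distances from its two ends.

\emph{Step 3: linear equivalence.} Let $U$ be the affinoid of tuples $(q_e,t_P)$ with valuations $(\ell'_e,y'_P)$. After rescaling, it is a product of unit circles. By Section~\ref{Sec:Mumford}, each point of $U$ gives a curve $X$ with skeleton $\Gamma_k$, together with effective divisors $\mathcal{D}_j$ on $X$.

Lift $\mathcal{D}_j - \mathcal{D}_0$ to a divisor $Z_j$ on $\Omega$ whose chain projects to $\psi_j'$. This is possible because translating one point by an element of $G$ changes the chain by an arbitrary integral cycle. Let $\eta$ run through free generators of $G$, and put $\Phi_{j,\eta} = u_\eta(Z_j)^{\pm 1}$. With the appropriate sign, (M1) gives
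\[
\val \Phi_{j,\eta} = \Pi_{j,\eta}(\val q, \val t)
\]
whenever $(\val q,\val t)$ is near $(\ell',y')$. Divide $\Phi_{j,\eta}$ by the monomial with exponent $\Pi_{j,\eta}$. The quotient has absolute value $1$ on an open polyannulus containing $U$, so its constant Laurent term is strictly dominant on $U$. Hence the $\Phi_{j,\eta}$ satisfy the hypothesis of Lemma~\ref{Lem:Solve}.

At any solution of the equations $\Phi_{j,\eta}=1$, there are rational functions $f_j$ with $\ddiv(f_j) = \mathcal{D}_j-\mathcal{D}_0$. Their tropicalizations have distinct slopes along $e_0$, so they are linearly independent. By Riemann-Roch,
\begin{equation}\label{Eq:Sections}
h^0(\mathcal{D}_j) \geq r+1 \quad \text{and} \quad h^0(K_X-\mathcal{D}_j) \geq s.
\end{equation}
If $k=0$, then $(r+1)s > g$ shows that $X$ is special, and we are done.

\emph{Step 4: a kernel when $k>0$.} Choose a subdivisor $D_j' \leq D_j$ consisting of $g+k-s$ points, including those on the handles, such that the conditions $\eta(e_P)=0$ for $P \in D'_j$ cut out $H_j$. Choose a spanning tree containing no handle. Consider the following linear conditions on flows $\eta_0, \ldots, \eta_r$ with coefficients in $K$:
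\begin{itemize}
\item $\omega_{\eta_j}$ vanishes at the points of $\mathcal{D}_j$ that correspond to $D_j'$;
\item $\sum_j \eta_j$ vanishes on the $g$ edges that are neither handles nor in the tree.
\end{itemize}
Since $(r+1)s = g+1$, there is one more unknown than there are equations. By (M2), the coefficients are analytic functions on $U$ bounded by $1$, and the reduced system is the system defining dependences. As $\kappa$ has characteristic zero, the reduced system has full rank. Cramer's rule gives a solution $(\eta_j)$, analytic on $U$, that reduces to $(\gamma_j)$.

To have $\sum_j\eta_j = 0$, it remains to make $\varepsilon_e = \sum_j \eta_j(e)$ vanish for each handle $e$. Let $t_j$ be the coordinate of the point of $\mathcal{D}_j$ on $e$. Since $\omega_{\eta_j}$ vanishes there, (M2) gives
\[
\eta_j(e) = -\sum_{n \geq 1}\big(A_{j,n}t_j^n + B_{j,n}(q_e/t_j)^n\big).
\]
On the line at either end of $e$, the reduction of $\omega_{\eta_j}$ has residue $0$ at the node $e$ and residues $\pm\gamma_j(e_0)$ at the other two nodes. It is therefore $\pm\gamma_j(e_0)\,dz/(z-1)$, so $A_{j,1}$ and $B_{j,1}$ reduce to $\pm\gamma_j(e_0)$. By Step 2, the elements $t_{j_-}$ and $q_e/t_{j_+}$ have equal valuation, strictly less than that of every other $t_j$ and $q_e/t_j$. Hence $\varepsilon_e/t_{j_-}$ has the same reduction as
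\[
\pm\gamma_{j_-}(e_0) \pm \gamma_{j_+}(e_0)\,\frac{q_e}{t_{j_-}t_{j_+}}.
\]
Both coefficients are nonzero. So $\varepsilon_e = 0$ is equivalent to an equation $\Psi_e = 1$, where $\Psi_e$ reduces to a nonzero constant times $q_e/(t_{j_-}t_{j_+})$. The slide along $e$ changes the valuation of this monomial, and changes neither the $\Pi_{j,\eta}$ nor the monomials of the other handles. All the exponents are therefore independent, and Lemma~\ref{Lem:Solve} solves the equations $\Phi_{j,\eta} = \Psi_e = 1$ simultaneously.

At such a solution, the points corresponding to $D_j'$ impose independent conditions on differentials, because they do so after reduction. The differentials vanishing at these points thus form a space of dimension $s$. By \eqref{Eq:Sections}, this space is $H^0(K_X-\mathcal{D}_j)$. Hence
\[
\sum_j f_j \otimes (\omega_{\eta_j}/f_j) \ \in \ H^0(\mathcal{D}_0) \otimes H^0(K_X-\mathcal{D}_0).
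\]
This tensor is nonzero, since the $f_j$ are independent and the $\eta_j$ are not all zero. Its image under multiplication is $\sum_j \omega_{\eta_j} = 0$.
\end{proof}

\section{A ladder of loops}\label{Sec:Ladder}

We now construct tight configurations whose vectors $a$ have large height.

\begin{proposition}\label{Prop:Ladder}
Let $m \geq 5$ be prime, and put $h = m^2+m+1$ and $r = 4h$. There is a positive integer $T \leq m^{O(1)}$ with the following property. For every odd $B \geq 3$, some planar trivalent graph of genus $(r+1)(T+B)-1$ has a tight configuration such that every nonzero integer vector proportional to $a$ has an entry of absolute value at least $m^{(h-5)(B-1)/2}$.
\end{proposition}

We will specify integer step functions $s_j$ on the oriented edges, called \emph{slopes}, whose integrals around any given cycle are all equal. Then $s_j - s_0 = \psi_j'$ for a piecewise linear function $\psi_j$. The sums of the incoming slopes of $s_j$ will form a divisor $D_j - Z$, with $D_j$ effective and $Z$ independent of $j$. Thus $D_j = D_0+\ddiv(\psi_j)$, and $a$ may be computed with $s_j$ in place of $\psi_j'$.

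\subsection{Slopes across a loop}

The following is the basic computation of \cite{CDPR, Pfl}, in the form we need. A loop has parameters $b>0$, $0<\alpha<1$, and $\beta \in \RR$. Its bottom edge has length $b$, its circumference is $b/\alpha$, and both edges are oriented from left to right. Given an incoming slope $n$, put $\xi = n\alpha+\beta$, with fractional part $\{\xi\}$. We start with slope $t$ on the top edge and $n-t$ on the bottom edge, as follows.
\begin{itemize}
\item The loop \emph{selects} $n$ if $0 < \{\xi\} < \alpha$. Then $t = \lfloor \xi \rfloor$, and the slope drops by $1$ for the final fraction $\{\xi\}/\alpha$ of the bottom edge. The outgoing slope is $n$.
\item The loop \emph{rejects} $n$ if $\{\xi\} > \alpha$. Then $t = \lceil \xi \rceil$, and the slope drops by $1$ for the final fraction $(t-\xi)/(1-\alpha)$ of the top edge. The outgoing slope is $n$.
\item The loop \emph{raises} $n$ if $\xi \in \ZZ$. Then $t=\xi$, there is no drop, and the outgoing slope is $n+1$.
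\end{itemize}
In all three cases, the integral along the top minus the integral along the bottom is $\beta b/\alpha$. The incoming slopes sum to $0$ at the left vertex, to $-1$ at the right vertex, and to $1$ at the drop, if there is one. The integral along the bottom edge is $b(n-\varphi(n))$, where
\[
\varphi(n) = \begin{cases} \lfloor \xi \rfloor + \{\xi\}/\alpha & \text{if $n$ is selected,} \\ \lceil \xi \rceil & \text{otherwise.} \end{cases}
\]

\subsection{Choosing the slopes}

Let $W$ be the disjoint union of two copies of $\PP^2(\FF_m)$, numbered $1, \ldots, 2h$. Our divisors are indexed by the set $J$ consisting of $0$, the elements $v \in W$, and a twin $v^*$ of each $v \in W$. Thus $|J| = r+1$. Put $M = 2h+1$. A \emph{pattern} is a subset of $W$ that consists of one point, of two points, or of one point together with a line in one of the two planes.

\begin{lemma}\label{Lem:Slopes}
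There are distinct integers $0 \leq n_j \leq m^{O(1)}$, for $j \in J$, such that
\begin{enumerate}
\item $n_0 \equiv 0$ and $n_v \equiv n_{v^*} \equiv v \pmod M$;
\item $n_1$ is the least of them and $n_{1^*}$ is the greatest;
\item for each pattern $S$ there are $\alpha$ and $\beta$ for which the loop selects $n_j$ if $j \in S$ and rejects $n_j$ if $j \notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $J$ consists of four projective planes and one further point. Embed it in $\FF_m \times \FF_m^3$, using the first coordinate to distinguish the five parts and the others for a representative vector. A point is the zero set of a translate of the norm form of $\FF_{m^4}/\FF_m$. A line in one of the planes is cut out in $J$ by two affine equations, and hence by one quadratic equation, using the norm form of $\FF_{m^2}/\FF_m$. So each pattern is the zero set in $J$ of a polynomial of degree at most $8$.

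Let $u_j \in \{0, \ldots, m-1\}^\nu$ list the values at $j$ of the $\nu = 495$ monomials of degree at most $8$. These vectors are distinct. Each pattern has the form $\{j : \theta \cdot u_j \equiv 0 \bmod m\}$ for some $\theta \in \ZZ^\nu$.

Choose distinct primes $Q_0, \ldots, Q_\nu$ that are greater than $8\nu m^2$ and of size $O(m^2)$. They are coprime to $M$. By the Chinese remainder theorem, choose $n_j$ satisfying (1), with
\[
n_j \equiv 0 \pmod {Q_0} \quad \text{and} \quad n_j \equiv u_{j,i} \pmod{Q_i} \quad \text{for } 1 \leq i \leq \nu.
\]
Let $Q = MQ_0\cdots Q_\nu$. Taking $n_1$ in $[0,Q)$, $n_{1^*}$ in $[2Q,3Q)$, and the others in $[Q,2Q)$ gives (2).

Given $\theta$, choose integers $k_1, \ldots, k_\nu$ with $|k_i/Q_i - \theta_i/m| \leq 1/Q_i$. Then choose $k_0$ so that $\alpha = \sum_{i=0}^\nu k_i/Q_i$ is within $1/Q_0$ of $1/m$, and put $\beta = 1/(2m)$. Modulo $1$, the number $n_j\alpha+\beta$ is within $1/(8m)$ of $(\theta \cdot u_j + \frac12)/m$. Since $|\alpha-1/m| < 1/(8m)$, this gives (3).
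\end{proof}

\subsection{The graph}

On a line, mark points in the order
\[
p_1 < p_2 < p_1' < p_3 < p_2' < \cdots < p_B < p'_{B-1} < p'_B.
\]
Join $p_i$ to $p_i'$ by an \emph{arc}, alternately above and below the line. We call $[p_{i+1},p_i']$ the $i$th \emph{overlap}. Each arc also spans exactly one segment that no other arc spans, which we call its \emph{private segment}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw (-1,0)--(10,0);
\draw (0,0) to[bend left=60] (2,0);
\draw (1,0) to[bend right=60] (4,0);
\draw (3,0) to[bend left=60] (6,0);
\draw (5,0) to[bend right=60] (8,0);
\draw (7,0) to[bend left=60] (9,0);
\foreach \x in {0,...,9} \fill (\x,0) circle (1.6pt);
\node[below] at (0,0) {\footnotesize $p_1$};
\node[above] at (1,0) {\footnotesize $p_2$};
\node[below] at (2,0) {\footnotesize $p_1'$};
\node[below] at (3,0) {\footnotesize $p_3$};
\node[above] at (4,0) {\footnotesize $p_2'$};
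\node[below] at (9,0) {\footnotesize $p_B'$};
\end{tikzpicture}
\caption{The ladder for $B=5$, before the loops are inserted.}
\end{figure}

Let $s_j$ be $n_j$ on the arcs and overlaps, $2n_j$ on the private segments, and $3n_j$ on the two outer segments. These slopes balance at each vertex. Now insert the following loops, separated by short segments. Denote the points of the first plane in $W$ by $x_1, \ldots, x_h$, where $x_1$ is the element numbered $1$, and the corresponding points of the second plane by $y_1, \ldots, y_h$. Write $p \perp q$ if the $p$th and $q$th points of $\PP^2(\FF_m)$ are orthogonal for the standard bilinear form.
\begin{itemize}
\item Every arc receives one \emph{large loop} for each $v \in W$, with $b=1$, $\alpha = 1/M$, and $\beta = (1-v/M-v)/M$. It selects $n_v$ and $n_{v^*}$ and rejects the other $n_j$.
\item Every odd arc receives $2h-1$ \emph{small loops}, with patterns
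\[
\{y_p\} \cup \{x_q : q \perp p\} \quad (1 \leq p \leq h), \qquad \{x_{p+1}\} \cup \{y_q : q \perp p\} \quad (1 \leq p < h).
\]
\item Every even arc receives $2h-1$ small loops, with patterns $\{x_1,x_2\}$ and $\{v\}$ for $v \in W \smallsetminus \{x_1,x_2\}$.
\item The $i$th overlap receives one small loop, with pattern $\{x_2\}$ if $i$ is odd and $\{x_1\}$ if $i$ is even.
\end{itemize}
The resulting graph has genus $B + B(4h-1) + (B-1) = (r+1)B-1$.

\begin{lemma}\label{Lem:Lengths}
One can choose the remaining lengths, and slightly perturb the parameters of the large loops, so that the integral of $s_j$ around each cycle is independent of $j$.
\end{lemma}

\begin{proof}
This already holds for the inserted loops. It remains to treat the cycle formed by each arc and the part of the line that it spans, passing along the bottom edges of the loops.

Write $\varphi_v$ for the function $\varphi$ of the large loop indexed by $v$. Let $n = qM+\rho$, with $0 \leq \rho < M$. Then $\varphi_v(n)$ equals $q+1$ if $v<\rho$, equals $q+1-v/M$ if $v = \rho$, and equals $q$ if $v > \rho$. Summing gives $\sum_v \varphi_v(n) = (M-1)n/M$. The large loops therefore contribute $(M-1)^2n_j/M$ to the integral.

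Give each private segment length $(M-1)^2/(2M)$, so that it cancels this contribution exactly. Scale the small loops, and the remaining segments of the arcs and overlaps, by a common factor $\epsilon$. Then all the integrals tend to zero with $\epsilon$.

To correct the errors, vary $\alpha$ and $\beta$ on a large loop, keeping $b=1$. For a rejected slope, $\varphi_v$ is locally constant. For a selected slope $n$, with $t = \lfloor n/M \rfloor$, it is
\[
t + n + \beta/\alpha - t/\alpha.
\]
The two selected slopes have different values of $t$. So $\varphi_v(n_v)$ and $\varphi_v(n_{v^*})$ can be changed independently by arbitrary small amounts. For small $\epsilon$, we can thus make the integral for each $j \neq 0$ equal to the integral for $j=0$. The large loops on an arc affect only that arc's cycle, so we can do this on every arc.
\end{proof}

Finally, we attach a chain of loops with bridges to each of the two outer segments. Let $\iota(j) \in \{0, \ldots, r\}$ be the position of $n_j$ in increasing order, and put $T = 3\max_j n_j - r$. The left chain raises the slopes from $\iota(j)$ to $3n_j$, and the right chain raises them from $3n_j$ to $T+\iota(j)$.

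In each chain we raise one slope at a time, finishing with the greatest before starting on the next. When a slope $n$ is raised, no other slope equals $n$ or $n+1$. A loop with $\alpha$ irrational and $\beta = -n\alpha$ therefore raises $n$, and selects or rejects every other slope. Both chains are nonempty, and each index is raised $T$ times in all.

Let $\Gamma$ be the resulting graph, in which the two extreme points have valence $2$ and are not counted as vertices. It is planar and trivalent, of genus $g = (r+1)(T+B)-1$. The divisor $D_j$ consists of the drops of $s_j$, together with the left extreme point taken $r-\iota(j)$ times and the right extreme point taken $\iota(j)$ times. These divisors form a configuration.

\subsection{The dependence}

\begin{proof}[Proof of Proposition~\ref{Prop:Ladder}]
There are $g-B$ inserted loops, counting those in the two chains, and $s_j$ has a drop on all but $T$ of them. So $d = r+g-B-T$. The first loop raises the index with $\iota(j) = r$, and the last raises the index with $\iota(j)=0$. Hence $D_j$ misses all $T$ loops that raise $j$. A flow in $H_j$ consists of arbitrary circulations around those loops, together with an arbitrary flow on the ladder. Thus $\dim H_j = T+B = g-d+r$, which is condition (1) of Definition~\ref{Def:Tight}.

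Consider a dependence $(\gamma_j)$. It vanishes on the two chains, since each loop there is available to only one index. Let $c_j(i)$ be the flow of $\gamma_j$ along the $i$th arc, so that its flow along the $i$th overlap is $-c_j(i)-c_j(i+1)$. This flow takes the top edge of a loop exactly when that loop selects $n_j$. So the conditions for a dependence are that $\sum_j c_j(i) = 0$ for each $i$, and that the selected flows sum to zero on each loop. The large loops give $c_{v^*}(i) = -c_v(i)$, and the first condition then says that $c_0(i) = 0$. Write $x_p(i)$ and $y_p(i)$ for the remaining unknowns $c_v(i)$.

Let $\mathsf P$ be the symmetric $0$--$1$ matrix of the relation $\perp$. A line has $m+1$ points, and two distinct lines meet once. So $\mathsf P^2 - mI$ has all entries equal to $1$. On an odd arc, the small loops give $y = -\mathsf Px$ and
\[
x_{p+1} = (\mathsf P^2x)_p = mx_p + \sum_{q} x_q \qquad (1 \leq p < h).
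\]
A solution has the form $x_p = \lambda m^{p-1}+\lambda'$, where $\sum_q x_q = -(m-1)\lambda'$. The solutions therefore form a line, spanned by
\[
\bar x_p = \frac{m^h-1}{m-1} - (h+m-1)\,m^{p-1}.
\]
Both $\bar x_1$ and $\bar x_2$ are integers greater than $m^{h-1}$, and $0 < \bar x_1 - \bar x_2 \leq 2m^3$. So the numerator of $\bar x_1/\bar x_2$, in lowest terms, is at least $m^{h-5}$. On an even arc the solutions also form a line, with $x_1 = -x_2$ and all other unknowns zero.

For odd $i<B$, the overlaps give $x_2(i+1) = -x_2(i)$ and $x_1(i+2) = -x_1(i+1)$. Thus the solution on each arc determines the solution on the next. The dependences form a line, and a generator satisfies
\[
x_1(1)/x_1(B) = (-\bar x_1/\bar x_2)^{(B-1)/2}.
\]

On the $i$th arc, consider the top edge of the large loop indexed by $v=1$. Only $\gamma_1$ and $\gamma_{1^*}$ use this edge, so the corresponding entry of $a$ is
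\[
\big(\lfloor n_1/M \rfloor - \lfloor n_{1^*}/M \rfloor\big)\, x_1(i).
\]
The first factor is nonzero and independent of $i$. Hence $a \neq 0$, and two of its entries have ratio $(-\bar x_1/\bar x_2)^{(B-1)/2}$. This proves condition (2) and the stated lower bound.

For condition (3), let $e_0$ be a segment between two loops on the first arc. There $\psi_j$ has slope $n_j-n_0$. The extreme slopes belong to the indices $1$ and $1^*$, whose flows are $\pm x_1(1) \neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Sharp}}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
Fix a small absolute constant $\epsilon>0$. For large $g$, choose a prime $m$ between $g^\epsilon/2$ and $g^\epsilon$. If $\epsilon$ is small enough, the integers of Proposition~\ref{Prop:Ladder} satisfy $(r+1)T \leq \sqrt g$. Let $B$ be the greatest odd integer with $(r+1)B \leq g/2$. The proposition gives a tight configuration on a graph $\Gamma$ of genus $g_0$, with $g/3 \leq g_0 \leq g$.

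We have $h-5 \geq (r+1)/5$, and $(B-1)/2 \geq g/(8(r+1))$ for large $g$. So every nonzero integer vector proportional to $a$ has an entry of absolute value at least
\[
m^{g/40} > g^{cg}, \qquad \text{where } c = \epsilon/50.
\]
The same holds for the extension of $a$ to $\Gamma_k$.

Take $k = g-g_0$ if the residue characteristic is zero, and $k=0$ otherwise. The graph $\Gamma_k$ is planar and trivalent. By Proposition~\ref{Prop:Lift}, it is the skeleton of a Gieseker-Petri special curve for all edge lengths in a nonempty open subset of $a^\perp$. Choose these lengths outside a countable union of proper affine subspaces of $a^\perp$. We can thereby ensure that every integer relation among them, and $\val(p)$ in mixed characteristic, is proportional to $a \cdot \ell = 0$. The skeleton is then $g^{cg}$-generic.

In residue characteristic zero the curve has genus $g$. Otherwise it has genus $g_0 \leq g$, and $g_0$ tends to infinity with $g$.
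\end{proof}

\end{document}
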